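\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Fragility and $\beta$-relaxation from frozen conformational disorder
in a model plastic crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that frozen conformational disorder alone can give a plastic crystal
super-Arrhenius dynamics and a secondary relaxation, as was conjectured for
Freon112. In a BCC lattice model with pair interactions and unconstrained
reorientations, a crystal of one conformer has a single Cole-Davidson peak
with an Arrhenius time. Every mixture of conformers has the same
orientational free energy as this crystal. Nevertheless, we prove that at low
temperatures its $\ln\tau_\alpha$ is of order $1/T^{2}$, the mean exponent of
its high-frequency flank is of order $T$, and it has a separate Arrhenius
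$\beta$-peak, whose strength we obtain exactly. The model is idealized, and
the measured fragility index is not computed.
\end{abstract}

\maketitle

\section{Introduction}

In a plastic crystal the molecules occupy a regular lattice but continue to
reorient, and on cooling these reorientations can freeze into a glassy
crystal. Since the positions remain ordered, such materials help to decide
which kind of disorder produces which feature of glassy dynamics. Most of them
are strong in Angell's sense \cite{angell}: the $\alpha$-relaxation time stays
close to an Arrhenius law. Their secondary relaxations are usually weak or
missing \cite{brand}.

Freon112 (CFCl$_2$--CFCl$_2$) behaves differently. Pardo, Lunkenheimer and
Loidl \cite{pardo} measured a fragility index $m=68$, a high-frequency
exponent that falls to about 0.2 near $T_g=88$~K, and a $\beta$-relaxation
that gains strength on heating until it dominates the spectrum. The isomer
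Freon112a, which has only one conformation, showed one peak with an Arrhenius
time. They attributed the contrast to the mixture of trans and gauche
molecules in Freon112, which is frozen below 130~K \cite{kishimoto}. This
disorder should raise the density of energy minima and create islands of
mobility of the Johari-Goldstein kind \cite{jg}. They described these
explanations as speculative.

Later experiments found $m=62$ in a succinonitrile-glutaronitrile mixture
\cite{bauer} and $m=127$ in Freon113 \cite{vispa}, both of which contain
several conformers. Bauer \emph{et al.} \cite{bauer} also raised a
difficulty. The conformers of Freon112 interconvert several decades more
slowly than the molecules reorient, and it is unclear how such a slow variable
affects the energy landscape and the fragility. Cui \emph{et al.} \cite{cui}
described the spectra of both Freons by a generalized Langevin equation. Their
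memory function is fitted at each temperature, with a second term for the
$\beta$-process, so that neither anomaly is derived from the disorder.

Among microscopic models, the law $\ln\tau\propto1/T^2$ is known for the East
model, where it results from a kinetic constraint \cite{east}, and for the
triangular plaquette model, where it results from three-spin interactions
\cite{newman,bhm}. The closest precedent for the mechanism found below is the
dilute Ising magnet. There Henley \cite{henley} and Rammal and Benoit
\cite{rammal} argued that barriers grow with the logarithm of the cluster
size, which gives the same law if the concentration is tuned to the
percolation threshold. Barriers of this type also govern Ising models on
regular trees \cite{melin,bkmp}.

In the present work we introduce a model in which the conformer of a molecule
only selects the neighbor with which it interlocks. We prove that freezing any
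mixture of conformers produces extensively many energy minima, a
super-Arrhenius $\alpha$-process, a flank that flattens on cooling and a
separate $\beta$-peak, none of which occurs for a single conformer. No tuning
of the composition is needed. To our knowledge this is the first derivation of
the scenario proposed in Ref.~\cite{pardo} from a Hamiltonian with local
dynamics.

\section{Model details}

The molecules occupy the lattice generated by $d\ge2$ independent vectors
$e_1,\dots,e_d$. Molecule $x$ has an orientation $\sigma_x=\pm1$ and a frozen
conformer $c_x\in\{1,\dots,d\}$. The $c_x$ are independent, with probabilities
$p_1,\dots,p_d$. We speak of a mixture if at least two $p_i$ are positive. For
Freon112 we take three nearest-neighbor vectors that generate the BCC lattice,
and the probabilities $(\frac12,\frac14,\frac14)$ for trans and the two gauche
forms, close to the populations estimated in Ref.~\cite{pardo}.

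Each molecule is bonded to its partner $x'=x+e_{c_x}$, and the energy is
\begin{equation}
{\cal H}=\frac J2\sum_x(1-\sigma_x\sigma_{x'}),\qquad J>0 .
\end{equation}
A bond is called broken if $\sigma_x\neq\sigma_{x'}$. We write
\begin{equation}
K=\frac{J}{k_BT},\qquad q=\frac1{1+e^{K}},\qquad\theta=1-2q .
\end{equation}
The site $\sum n_ie_i$ belongs to layer $\sum n_i$. Every site has exactly one
bond to the next layer, so the bonds contain no loop. In equilibrium they are
therefore broken independently with probability $q$, each orientation is $\pm1$
with equal probability, and orientations $n$ bonds apart have correlation
$\theta^n$. The orientational free energy per molecule is
$-k_BT\ln(1+e^{-K})$ for every composition. We denote thermal averages by
$\langle\cdot\rangle$, and averages and probabilities over the conformers by
$\E$ and $\Prob$.

The dynamics is that of Glauber \cite{glauber}. At a rate $1/\tau_0$, with
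$\tau_0=\tau_\infty\exp(E_0/k_BT)$, each orientation is redrawn from its
Boltzmann distribution in the field of its neighbors. Rates and frequencies
are given in units of $1/\tau_0$. Let $\Pi_\Lambda$ be the thermal average
over the orientations in a set $\Lambda$ with all others held fixed. The
relaxation operator $A=\sum_x(1-\Pi_x)$ is self-adjoint and non-negative, with
quadratic form $D(f)=\sum_x\langle(f-\Pi_xf)^2\rangle$. The response of the
molecule at the origin and its average are
\begin{equation}
\chi_0(s)=\Big\langle\sigma_0\,\frac{A}{A+s}\,\sigma_0\Big\rangle ,\qquad
\chi(s)=\E\chi_0(s)=\int\frac{dG(\tau)}{1+s\tau},
\end{equation}
where $G$ is the distribution of relaxation times. If the molecular dipoles
are $\pm\mu\sigma_x$ with independent, unbiased frozen signs, cross terms
vanish and $\chi(i\omega)=\chi'-i\chi''$ is the normalized dielectric
susceptibility. Otherwise it is the single-molecule part of that
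susceptibility.

We work with real $s>0$, for which $\chi$ is decreasing. Comparing the
integrands gives the loss to within a fixed factor,
\begin{equation}\label{loss}
\tfrac23\,[\chi(\omega/2)-\chi(2\omega)]\le\chi''(\omega)\le
\tfrac32\,[\chi(\omega/2)-\chi(2\omega)] .
\end{equation}
We define $\tau_\alpha$ by $\chi(\tau_0/\tau_\alpha)=1/2$, which is exact for
a Debye peak. This time refers to half of the total strength and so cannot be
set by rare regions.

Minimizing mode by mode in the spectral decomposition of $A$ gives
\begin{equation}\label{var}
\chi_0(s)=\min_f\big\{\langle(\sigma_0-f)^2\rangle+D(f)/s\big\}.
\end{equation}
Any trial function thus bounds $\chi_0$ from above. Conversely, suppose that
$D(f)\ge g\langle(f-\Pi_\Lambda f)^2\rangle$ for all $f$. Applying the
projection $1-\Pi_\Lambda$ to the first term of Eq.~(\ref{var}) and minimizing
yields
\begin{equation}\label{low}
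\chi_0(s)\ge\frac{g}{g+s}\,\langle(\sigma_0-\Pi_\Lambda\sigma_0)^2\rangle .
\end{equation}

\section{Results}

\subsection{Mixture of conformers}

Below, $c$ and $C$ denote positive constants that depend only on $d$ and the
$p_i$ and may change from line to line. The main result is that, for every
mixture and all sufficiently large $K$,
\begin{equation}\label{alpha}
cK^2\le\ln(\tau_\alpha/\tau_0)\le CK^2 .
\end{equation}
Moreover, there are constants $b_\pm>0$, independent of temperature, such that
\begin{equation}\label{flank}
c\min\{1,\,q\,s^{-b_-/K}\}\le\chi(s)\le Cq\,s^{-b_+/K}\qquad(0<s\le1).
\end{equation}
Finally, a secondary process of strength $\Delta_\beta$, given in
Eq.~(\ref{strength}), separates from the rest of the spectrum:
\begin{equation}\label{plateau}
-Cqs\le\chi(s)-\Delta_\beta\le24\,q^2/s\qquad(s>0).
\end{equation}
We first show that the bonds of a mixture branch on all scales. We then bound
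$\chi$ from above and from below, and lastly treat the $\beta$-process and the
energy minima.

\subsubsection{Branching of the bond network}

Let $x^{(n)}$ be the site reached from $x$ by passing to the partner $n$
times. These paths are coalescing random walks, as in Scheidegger's river
model \cite{scheidegger}. We call $y$ upstream of $z$ at depth $n$ if
$y^{(n)}=z$. Let $N_n(z)$ count such sites, and put $N_n=N_n(0)$. For any
non-negative quantity $F(z)$ attached to the sites in a translation-covariant
way, summing over the position of $0^{(n)}$ gives
\begin{equation}\label{mt}
\E F(0^{(n)})=\E[N_nF(0)] .
\end{equation}
In particular $\E N_n=1$.

Two paths from the same layer are independent until they meet. Hence, with $x$
running over layer 0,
\begin{equation}
V_n\equiv\E N_n^2=\sum_x\Prob(x^{(n)}=0^{(n)})=\E R_n ,
\end{equation}
where $R_n$ is the number of distinct sites visited in $n$ steps by the
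difference of two independent paths with the same start. Thus $V_0=1$ and
$0\le V_n-V_{n-1}\le1$. In a mixture, some coordinate of this difference is a
non-degenerate symmetric walk with steps $0,\pm1$. Its mean absolute
displacement gives $V_n\ge c\sqrt n$.

We also need the third moment,
$\E N_n^3=\sum_{x,y}\Prob(x^{(n)}=y^{(n)}=0^{(n)})$. Among three paths that
have merged, call one central if the other two share no site outside it. The
two paths that merge first are both central. By translation invariance the sum
is therefore at most $3/2$ times its part in which the path $\Gamma$ of 0 is
central. Given $\Gamma$, the other two paths then use disjoint sets of
conformers until they reach $\Gamma$. The probability of this event is at most
$h_\Gamma(x)h_\Gamma(y)$, where $h_\Gamma(x)$ is the probability that an
independent path from $x$ meets $\Gamma$ within $n$ steps. Now
$\sum_xh_\Gamma(x)=\E[R_n|\Gamma]$. Also $\E R_n^2\le2(\E R_n)^2$, as is seen
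by restarting the difference walk at the first of two visited sites. It
follows that
\begin{equation}\label{third}
\E N_n^3\le3V_n^2 .
\end{equation}

Next, fix a finite family of finite rooted trees. Let $S$ be the set of sites
$z$ for which the bonds upstream of $z$ contain one of these trees, translated
to have its root at $z$. Suppose that $\rho=\Prob(0\in S)>0$. Distinct sites
of one layer have disjoint upstream trees. Reimer's inequality \cite{reimer}
states that, for finitely many independent variables with finitely many
values, the probability that two events are certified by disjoint sets of
variables is at most the product of their probabilities. Thus two given sites
of a layer both lie in $S$ with probability at most $\rho^2$, and three with
probability at most $\rho^3$. This use of the inequality for coalescing walks
follows Ref.~\cite{vdbk}.

Let $\ell$ be the smallest integer with $\rho V_\ell\ge2$. Then
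$\rho V_\ell\le3$ and $1\le\ell\le C/\rho^2$. Let $Y$ be the number of sites
of $S$ upstream of 0 at depth $\ell$. Which sites of layer $-\ell$ are
upstream of 0, and which belong to $S$, are decided by conformers in different
layers and are independent. Therefore $\E Y=\rho$, and Jensen's inequality
gives $\E Y^2\ge\rho^2V_\ell\ge2\rho$. With $Z=Y(Y-1)$ we obtain
\begin{equation}
\rho\le\E Z\le\rho^2V_\ell\le3\rho,\qquad
\E[Z(Y-2)]\le3\rho^3V_\ell^2\le27\rho .
\end{equation}
Hence $\E Z^{3/2}\le\E[ZY]\le33\rho$, and H\"older's inequality gives
\begin{equation}\label{merge}
\Prob(Y\ge2)\ge\frac{(\E Z)^3}{(\E Z^{3/2})^2}\ge\delta\rho,
\qquad\delta=33^{-2}.
\end{equation}

We apply Eq.~(\ref{merge}) twice. First take $S=\{z:N_n(z)\ge1\}$, whose
density we call $u_n$. Then
$u_{n+\ell}=\Prob(Y\ge1)\le\E Y-\Prob(Y\ge2)\le(1-\delta)u_n$, with
$\ell\le C/u_n^2$. We iterate until the density falls below a given
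$\varepsilon$. The lengths $\ell$ that have been used are bounded by a
geometric series with sum $C/\varepsilon^2$, so that
\begin{equation}\label{height}
u_n\le C/\sqrt n .
\end{equation}
Sharp estimates of this kind are classical in continuous time \cite{bg}.

Second, we order the branches in the manner of Horton \cite{horton}. Let $S_0$
contain all sites. Given $S_k$, with density $\rho_k$ and associated length
$\ell_k$, let $S_{k+1}$ consist of the sites that have at least two sites of
$S_k$ upstream at depth $\ell_k$. Membership in $S_k$ depends only on the
preceding $n_k=\ell_0+\dots+\ell_{k-1}$ layers. Each site of $S_k$ is the root
of a tree $B$ with $2^k$ tips at depth $n_k$ and at most $2^kn_k$ bonds. The
number of tips upstream of any bond of $B$ is a power of two. By
Eq.~(\ref{merge}), $\rho_k\ge\delta^k$ and $n_k\le e^{Ck}$ for $k\ge1$.

The events $0^{(jn_k)}\in S_k$, $j=1,2,\dots$, involve successive slabs of
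$n_k$ layers, and by translation invariance they are independent. Since
$N_{n_k}\ge1$ on $S_k$, Eq.~(\ref{mt}) shows that each has probability at
least $\rho_k$. The path of 0 therefore reaches $S_k$ after $t_k$ steps, where
\begin{equation}\label{trees}
\E t_k\le n_k/\rho_k\le e^{Ck},\qquad|B|\le2^kn_k\le e^{Ck}.
\end{equation}

\subsubsection{Lower bound on the relaxation time}

Take $k=2h$ with $h\ge1$, and choose such a tree $B$ rooted at $0^{(t_k)}$.
Let $\nu$ be the number of its $4^h$ tips that have $\sigma=-1$, and put
$\nu_*=(4^h-1)/3$. We claim that $\nu=\nu_*$ requires at least $h$ broken
bonds in $B$. (Complete trees are known to have cuts of this logarithmic size
\cite{lengauer}.)

Following the orientations from the root to each tip shows that, modulo $4^h$,
$\nu$ is a sum of terms $\pm2^i$, one for each broken bond. Write a residue
with $2h$ binary digits and append a zero on the right. Adding $\pm2^i$
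reverses one contiguous block of digits, and so changes the number of unequal
adjacent pairs by at most two. This number is zero for the residue 0 and $2h$
for $\nu_*=0101\dots01$, which proves the claim.

In Eq.~(\ref{var}) choose $f=1$ if $\nu<\nu_*$ and $f=-1$ otherwise. Then
$f=\sigma_0$ unless a bond is broken in $B$ or between 0 and the root of $B$.
Hence $\langle(\sigma_0-f)^2\rangle\le4q(|B|+t_k)$. A reorientation changes
$f$ only if it takes place at a tip and $\nu=\nu_*$ before or after it. Each
tip therefore contributes to $D(f)$ at most four times the probability of
$\nu=\nu_*$, and $D(f)\le4^{h+1}(q|B|)^h$. Averaging with Eq.~(\ref{trees}),
we find a constant $C_1$ such that
\begin{equation}\label{upper}
\chi(s)\le qe^{C_1h}+\frac1s\big(qe^{C_1h}\big)^h\qquad(h\ge1).
\end{equation}

For $s=e^{-Ky}$ with $y\ge0$, choose $h=\lceil2y\rceil+2$. If $C_1h\le K/2$,
then $qe^{C_1h}\le q^{1/2}$, and the last term is at most
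$q^{y+1}e^{Ky}\le q$. If $C_1h>K/2$, then
$\chi\le1\le2qe^K\le2qe^{2C_1h}$. In both cases $\chi(s)\le2qe^{2C_1h}$, which
is the upper bound in Eq.~(\ref{flank}) with $b_+=4C_1$. For large $K$ this
gives $\chi(1)<1/2$. Setting $\chi=1/2$ then yields
$\ln(\tau_\alpha/\tau_0)\ge K(K-C)/b_+$, the lower bound in Eq.~(\ref{alpha}).

\subsubsection{Upper bound on the relaxation time}

For an integer $L\ge1$, let $\Lambda$ consist of $0^{(L-1)}$ and all sites
upstream of it. By Eqs.~(\ref{mt}) and (\ref{height}) and the Cauchy-Schwarz
inequality, $\Lambda$ reaches depth $H$ with probability at most
$(V_{L-1}u_H)^{1/2}\le(CL/\sqrt H)^{1/2}$. Choosing $H$ as a large multiple of
$L^2$, we find that with probability at least $9/10$ the number $n$ of sites
in $\Lambda$ obeys $n\le H^d\le CL^{2d}$. The only bond leaving $\Lambda$ ends
at $0^{(L)}$. Hence $\Pi_\Lambda\sigma_0=\theta^L\sigma_{0^{(L)}}$ and
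\begin{equation}
\langle(\sigma_0-\Pi_\Lambda\sigma_0)^2\rangle=1-\theta^{2L}\ge1-e^{-4qL}.
\end{equation}

To bound $g$ we use the cut-width argument of Ref.~\cite{bkmp}. Number the
sites of $\Lambda$ recursively, listing the upstream subtrees of each site in
order of decreasing size and then the site itself. Let $W$ be the largest
number of bonds leaving an initial segment of this list. While a subtree other
than the first is being listed, the completed subtrees add at most $d-1$
bonds, and the current subtree has at most half of the sites. By induction,
$W\le1+(d-1)\log_2n$.

Let $\pi$ be the Boltzmann distribution in $\Lambda$ for a fixed exterior. For
configurations $\sigma$ and $\eta$, let $\zeta_i$ agree with $\eta$ on the
first $i$ sites and with $\sigma$ on the others, and let $\bar\zeta_i$ make
the opposite choice. Only the cut bonds change the total energy of the pair,
so $\pi(\sigma)\pi(\eta)\le e^{2WK}\pi(\zeta_i)\pi(\bar\zeta_i)$. The map
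$(\sigma,\eta)\mapsto(\zeta_i,\bar\zeta_i)$ is one-to-one. Applying the
Cauchy-Schwarz inequality along $\zeta_0,\dots,\zeta_n$ gives
\begin{equation}
\frac12\sum_{\sigma,\eta}\pi(\sigma)\pi(\eta)[f(\sigma)-f(\eta)]^2\le
\frac n2\,e^{2WK}\sum_{i,\zeta}\pi(\zeta)[f(\zeta^i)-f(\zeta)]^2 ,
\end{equation}
where $\zeta^i$ is $\zeta$ with site $i$ reversed. The left side is the
variance of $f$. Every reversal has a rate of at least $1/(1+e^{(d+1)K})$, so
Eq.~(\ref{low}) holds with $1/g=ne^{2WK}(1+e^{(d+1)K})$. For $K\ge1$ and
$n\le CL^{2d}$ this is at most $(2L)^{C_2K}$, with a constant $C_2$. Therefore
\begin{equation}\label{lower}
\chi(s)\ge\frac9{10}\,\frac{1-e^{-4qL}}{1+s\,(2L)^{C_2K}}\qquad(L\ge1).
\end{equation}

For $L=\lceil1/q\rceil$ and $s=(2L)^{-C_2K}/10$ the right side exceeds $1/2$.
This proves the upper bound in Eq.~(\ref{alpha}). The choice
$L=\lfloor s^{-1/(C_2K)}/2\rfloor$ proves the lower bound in
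Eq.~(\ref{flank}), with $b_-=1/C_2$, whenever this $L$ is at least one. In the
remaining range it suffices to show $\chi(1)\ge cq$. This follows from
Eq.~(\ref{low}) with $\Lambda=\{0\}$ and $g=1$, because with positive
probability 0 has no upstream neighbor, and the variance is then
$1-\theta^2\ge2q$.

\subsubsection{The $\beta$-relaxation}

A site has no, one, or at least two upstream neighbors with probabilities
\begin{equation}
r_0=\prod_i(1-p_i),\qquad r_1=\sum_ip_i\prod_{j\ne i}(1-p_j),\qquad
r_2=1-r_0-r_1 .
\end{equation}
In a mixture $r_0$ and $r_2$ are positive. We call sites of the last kind
junctions. The other sites form unbranched chains, which we call islands. We
define $\Delta_\beta$ as the part of the response that relaxes when the
junctions are held fixed.

Each step along the path of 0 arrives at a junction with probability $1-r_1$,
independently of the earlier steps. The distance $i\ge1$ to the first junction
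downstream thus has probability $(1-r_1)r_1^{i-1}$. The upstream direction is
independent of this. With probability $r_2r_1^j$, the site 0 lies in an island
bounded by a junction at distance $j\ge1$ upstream. With probability
$r_0/(1-r_1)$ it lies in an island with a free end, and we then put
$j=\infty$. In particular, the island size has an exponential tail.

Let $I$ be the island of 0. For two bounding orientations that are equal or
opposite, which happens with probability $(1\pm\theta^{i+j})/2$, one has
$|\Pi_I\sigma_0|=|\theta^i\pm\theta^j|/(1\pm\theta^{i+j})$. Hence
\begin{equation}\label{vij}
v_{ij}\equiv\langle(\sigma_0-\Pi_I\sigma_0)^2\rangle
=\Big[\frac1{1-\theta^{2i}}+\frac1{1-\theta^{2j}}-1\Big]^{-1}\le4qi ,
\end{equation}
and the exact strength at any temperature is
\begin{equation}\label{strength}
\Delta_\beta=\sum_{i\ge1}r_1^{i-1}\Big[r_0(1-\theta^{2i})
+r_2(1-r_1)\sum_{j\ge1}r_1^jv_{ij}\Big].
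\end{equation}
By Eq.~(\ref{vij}), $\Delta_\beta$ increases with $T$, and it tends to $1-r_2$
as $T\to\infty$. At low temperatures $v_{ij}/q\to4ij/(i+j)$. Dominated
convergence and $\sum_{i+j=n}ij=n(n^2-1)/6$ give
\begin{equation}\label{lowT}
\lim_{T\to0}\frac{\Delta_\beta}{q}
=\frac{4}{(1-r_1)^2}\Big[r_0+\frac{r_1r_2(3-r_1)}{6}\Big].
\end{equation}
For the Freon112 composition $(r_0,r_1,r_2)=(9,15,8)/32$. Thus $\Delta_\beta$
rises from about $4.69\,q$ at low temperatures towards $3/4$.

For the upper bound in Eq.~(\ref{plateau}), take $f=\Pi_I\sigma_0$ in
Eq.~(\ref{var}), or $f=\sigma_0$ if 0 is a junction. The first term averages
to $\Delta_\beta$. The function $f$ depends on at most two junctions, and
$|f|\le1$. Each such junction $x$ contributes at most
$\langle(\sigma_x-\Pi_x\sigma_x)^2\rangle$ to $D(f)$. This quantity can only
increase if $\Pi_x\sigma_x$ is replaced by the majority orientation of three
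neighbors of $x$. That majority differs from $\sigma_x$ only when two of the
three bonds are broken, which has probability at most $3q^2$. Hence
$D(f)\le24q^2$.

For the lower bound we discard all moves outside $I$, which can only decrease
the minimum in Eq.~(\ref{var}). Within $I$ the equations of motion are linear.
For a molecule with two bonds, $\Pi_x\sigma_x$ is $\frac12\tanh K$ times the
sum of the two neighboring orientations, and at a free end it is
$\theta\sigma_{x'}$. The functions $\sigma_x-\Pi_I\sigma_x$ therefore relax
with a matrix $1-M$. The entries of $M$ are non-negative and bounded by those
of a simple random walk that is absorbed at junctions and reflected at a free
end. For an island of $n$ sites, that walk has spectral radius at most
$\cos(\pi/2n)\le1-n^{-2}$. All rates are thus at least $n^{-2}$, and
$\chi_0(s)\ge v_{ij}(1-sn^2)$. Using $v_{ij}\le4qn$ and averaging completes
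the proof of Eq.~(\ref{plateau}).

The choice $f=\sigma_0$ also gives $\chi(s)\le4q/s$. Together with
Eqs.~(\ref{plateau}) and (\ref{lowT}), this shows that $\chi$ falls by at
least $\Delta_\beta/2$ within a fixed range of $s$ around unity. By
Eq.~(\ref{loss}), $\chi''\ge cq$ somewhere in that range. The same equations
give
\begin{equation}
\chi''(\omega)\le Cq\min\{\omega+q/\omega,\;1/\omega\}.
\end{equation}
At low temperatures the loss therefore has a peak of height of order $q$ at a
frequency of order $1/\tau_0$. It is separated from all slower processes by a
trough, in which the loss drops to $O(q^{3/2})$ at $\omega=q^{1/2}$. Its time
$\tau_\beta$ lies between $c\tau_0$ and $C\tau_0$, so it has the activation
energy $E_0$.

In Freon112 only the gauche molecules are polar.
Equations~(\ref{alpha})--(\ref{plateau}) continue to hold, with other
constants, if all averages including $\Delta_\beta$ are restricted to one
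conformer $i$ with $p_i>0$. The non-negative error terms then grow by at most
a factor $1/p_i$, and in deriving Eq.~(\ref{lower}) one replaces the
exceptional probability $1/10$ by $p_i/10$.

\subsubsection{Energy minima}

Call a configuration a minimum if every single reorientation raises its
energy. Bonds between two junctions occur with density $r_2(1-r_1)$ per
molecule. A loop-free graph with at most $d+1$ bonds per site can be split
into $d+1$ classes of pairwise disjoint bonds. One class therefore contains at
least a fraction $1/(d+1)$ of the bonds between junctions. Breaking any subset
of those bonds gives a minimum, since each affected molecule has one broken
bond and at least two intact ones. In a large crystal, the logarithm of the
number of minima per molecule is thus at least
\begin{equation}\label{minima}
\frac{r_2(1-r_1)}{d+1}\ln2>0 .
\end{equation}
For the Freon112 composition this bound is $(17/512)\ln2$.

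\subsection{Single conformer}

If all molecules have the same conformer, the bonds form parallel chains and
Glauber's solution applies \cite{glauber}. With $\gamma=\tanh K$, the mode of
wave number $k$ has rate $1-\gamma\cos k$ and weight
$\sqrt{1-\gamma^2}/(1-\gamma\cos k)$. Integrating over $k$ gives
\begin{equation}\label{pure}
\chi(s)=\Big(1+\frac{s}{1-\gamma}\Big)^{-1/2}
\Big(1+\frac{s}{1+\gamma}\Big)^{-1/2}.
\end{equation}
At low temperatures this is a Cole-Davidson function with exponent $1/2$, cut
off at the microscopic rate. There is no plateau like that of
Eq.~(\ref{plateau}). The relaxation time is $\tau_\alpha\simeq\tau_0e^{2K}/6$,
an Arrhenius law with the barrier $E_0+2J$. A molecule next to a broken bond
can always reorient without raising the energy, so the ground states are the
only minima.

\section{Discussion}

The two kinds of crystal have the same orientational energy, entropy and heat
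capacity at every temperature. Their dynamics differs because a broken bond
moves freely along a chain, but can pass a junction only by breaking further
bonds. In a mixture the junctions occur on all scales, and reversing a region
of size $L$ requires of the order of $\ln L$ broken bonds at once. Since
orientations are correlated over about $1/q$ bonds, the barrier grows as the
crystal is cooled. By Eq.~(\ref{alpha}), the activation energy
$k_BT\ln(\tau_\alpha/\tau_\infty)$ exceeds $E_0$ by an amount of order
$J^2/k_BT$. This is the mechanism of Refs.~\cite{henley,rammal}, but here the
coalescence of paths supplies the branching at every composition.

Within the model, this answers the question of Bauer \emph{et al.}
\cite{bauer}. The conformers need not interconvert in order to make the
relaxation super-Arrhenius. When frozen they add no accessible states, but
they change how the existing states are connected. Equation~(\ref{minima})
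establishes the increase in the density of minima assumed in
Ref.~\cite{pardo}, and shows that it can occur at fixed configurational
entropy. Only the presence of frozen labels is used, so the argument applies
equally to substitutional disorder.

The width of the spectrum follows from the same estimates. Define the mean
exponent of the high-frequency flank by
\begin{equation}
\bar\beta=\frac{\ln[\chi(\tau_0/\tau_\alpha)/\chi(1)]}{\ln(\tau_\alpha/\tau_0)} .
\end{equation}
The numerator is $K+O(1)$ in both crystals. For a single conformer
$\bar\beta\to1/2$, whereas in a mixture $\bar\beta$ lies between two constant
multiples of $k_BT/J$. This is a mean slope, and we do not claim a pure power
law for the loss. The trend agrees with the very small exponents found on
cooling Freon112 \cite{pardo}.

The unbranched chains are islands of mobility in a literal sense. Their motion
involves whole molecules, and by Eq.~(\ref{strength}) it gains strength on
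heating at the expense of the slower relaxation. For the Freon112 composition
it eventually carries more than half of the response, although we have proved
that it forms a separate peak only for small $q$. Reference~\cite{pardo}
connected such islands with reduced dipolar interactions. However, the dipolar
energy scale of two gauche molecules ($\mu=0.26$~D) about 6~\AA\ apart is only
about 2~K, far below $T_g$. This estimate favors a steric origin, such as the
differing numbers of contacts in the present model.

The comparison with experiment is qualitative. The constants in
Eq.~(\ref{alpha}) are not sharp, so we obtain neither $m=68$ nor the $m=127$
of Freon113. The model has no divergence at a finite temperature, in contrast
to the Vogel-Fulcher fit of Ref.~\cite{pardo}, although the Freon112 data also
admit a non-divergent fit \cite{lunk}. It does not reproduce the curvature of
the measured $\tau_\beta(T)$ above $T_g$ or the phase transition of Freon112a.
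It gives a $\beta$-peak in every mixture, whereas none is resolved in Freon113
\cite{vispa,cui}. Finally, the proof uses the fact that each molecule has one
partner and that all partners lie on the same side of a lattice plane. Real
molecules have more contacts, and we have not shown that the results survive
their inclusion.

\section{Conclusion}

We have compared a conformationally disordered plastic crystal with its
single-conformer counterpart in a model where both have the same
thermodynamics. The single conformer gives one Cole-Davidson peak with an
Arrhenius time. Every frozen mixture has extensively many energy minima, a
relaxation time with $\ln\tau_\alpha$ of order $(J/k_BT)^2$, a mean flank
exponent of order $k_BT/J$, and an Arrhenius $\beta$-peak with the strength
given in Eq.~(\ref{strength}). Frozen conformational disorder is therefore
sufficient to produce together the anomalies that were attributed to it in
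Freon112. Whether the real crystal uses this mechanism remains an experimental
question. One test would be to identify, by NMR or simulation, whether the
molecules taking part in the $\beta$-process are those with the fewest strong
steric contacts.

\end{document}
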